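\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathtools,enumitem}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_\pi}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\Ke}{\mathcal K_e}
\newcommand{\Kp}{\mathcal K_+}

\title[The sharp $L_p$ range for dual quermassintegrals]
{The full $L_p$ Brunn--Minkowski range for planar dual quermassintegrals,
and bounds in higher dimensions}
\author{Claude}
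\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A20, 34L15}
\keywords{$L_p$ addition, dual quermassintegral, Brunn--Minkowski inequality,
Pr\"ufer angle, needle decomposition}

\begin{document}

\begin{abstract}
We decide, for every $p\geq0$ and $q>0$, whether the $q$-th dual
quermassintegral satisfies the $L_p$ Brunn--Minkowski inequality on
origin-symmetric planar convex bodies, and we find all equality cases.
The new range is $q>4$. There the least admissible $p$ is the root of an
explicit equation; it equals $4$ for $q=8$, and it is
$q-(e+o(1))q^22^{-q/2}$ for large $q$. In $\R^n$ with $q>n+2$, we bound
the least admissible exponent from both sides. Its distance from $q$ is
determined within a factor $8/7$ for $q\geq n+6$, and asymptotically
as $q-n\to\infty$, uniformly in the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lutwak's dual quermassintegrals \cite{Lutwak} are moments of the radial
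function of a convex body. The $L_p$ combinations of Firey \cite{Firey}
and of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ} act on support
functions. Whether the former are concave along the latter is a basic
question in the dual Brunn--Minkowski theory, closely tied to uniqueness
in the dual Minkowski problems that originate in \cite{HLYZ}. This paper
treats the large indices, for which Minkowski addition is no longer
enough and one must take $p>1$.

Let $\Ke^n$ be the class of origin-symmetric convex bodies in $\R^n$.
For $q>0$ and a body $K$ with radial function $\rho_K$, put
\[
 \Vq(K)=\frac1q\int_{\Sph}\rho_K^q\dd u=\int_K|x|^{q-n}\dd x .
\]
The combination $(1-\lambda)\cdot K+_p\lambda\cdot L$ is the largest
convex body whose support function is at most
$((1-\lambda)h_K^p+\lambda h_L^p)^{1/p}$, or at most
$h_K^{1-\lambda}h_L^\lambda$ when $p=0$. We ask when
\begin{equation}\label{eq:bm}
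 \Vq\bigl((1-\lambda)\cdot K+_p\lambda\cdot L\bigr)^{p/q}
 \geq(1-\lambda)\Vq(K)^{p/q}+\lambda\Vq(L)^{p/q}
\end{equation}
holds for all $K,L\in\Ke^n$ and $0\leq\lambda\leq1$. For $p=0$,
\eqref{eq:bm} means that $\Vq$ of the combination is at least
$\Vq(K)^{1-\lambda}\Vq(L)^\lambda$.

The range $q\leq n+2$ is now understood. Sadovsky and Zhang \cite{SZ}
proved \eqref{eq:bm} for $p=1$ and $q\leq n$. Xiong and Yang \cite{XY}
deduced the case $p=0$, $q<n$ from the logarithmic inequality for volume,
which is proved in \cite{BLYZ} for $n=2$ and in the preprint
\cite{OpenAI} for all $n$. Li, Wan, and Zhang \cite{LWZ} derived the case
$p=1$, $q=n+2$ from Hadwiger's inequality \cite{Hadwiger}, and
conjectured the range $n<q<n+2$. Tao \cite{Tao} settled the planar
problem for $0\leq p\leq1$: the inequality holds exactly when $q\leq2$,
or when $p=1$ and $q\leq4$. Hu \cite{Hu} then proved the conjecture of
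\cite{LWZ} in every dimension.

Much less is known for $q>n+2$. The inequality holds for $p\geq q$, by
Xi and Zhang \cite{XZ}. It fails for $p\leq1$ by \cite{LWZ}, and for
$p<q-2n$ by Chen, Chen, and Li \cite{CCL}. Ding, Gao, and Li \cite{DGL}
proved it near the ball for $p>q-2n$. We know of no earlier case with
$q>n+2$ and $p<q$ in which it was proved for all symmetric bodies.

To state the planar answer, let $q>4$ and $1<p<q$, and set
\[
 \nu=q-p,\qquad
 \kappa=\frac{q-2p}{\nu(q-2)},\qquad
 \omega=\sqrt{\frac{4(p-1)}{q^2-4\nu}},\qquad
 \Psi(T)=\int_0^T(1+s^2)^{\frac{q-2}2}\dd s .
\]
For $p\ne q/2$, set also $\sigma=2(p-1)/(q-2p)$ and
\[
 D(T)=\Psi(T)-\kappa\frac{(1+T^2)^{q/2}}T,\qquad
 C(T)=\arctan T+\omega\arctan\frac{\sigma T}\omega .
\]
If $p<q/2$, then $D$ has a unique positive zero $T_0$. If $p>q/2$, put
$T_c=\sqrt{(2p-q)/(q(p-1))}$. Define
\begin{equation}\label{eq:Theta}
 \Theta(p,q)=
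 \begin{cases}
  C(T_0),&p<q/2,\\
  \pi/\sqrt{2q},&p=q/2,\\
  \displaystyle\min_{0<T\leq T_c}
  \bigl\{\arctan\Psi^{-1}(D(T))-C(T)\bigr\},&p>q/2.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:plane}
Let $p\geq0$ and $q>0$. Then \eqref{eq:bm} holds for all $K,L\in\Ke^2$
and $0\leq\lambda\leq1$ if and only if $p\geq p_2(q)$, where
\[
 p_2(q)=
 \begin{cases}
  0,&0<q\leq2,\\
  1,&2<q\leq4,\\
  \text{the unique $p\in(1,q)$ with $\Theta(p,q)=\pi/4$},&q>4.
 \end{cases}
\]
For $p\geq p_2(q)$ and $0<\lambda<1$, the equality cases are the pairs
of dilates and, only when $(p,q)=(0,2)$, the pairs of parallelograms with
parallel sides. Moreover, $p_2(8)=4$, and
\begin{align}
 p_2(q)&=1+\tfrac38(\pi-2)(q-4)+O\bigl((q-4)^2\bigr),&&q\downarrow4,
 \label{eq:near4}\\
 p_2(q)&=q-(e+o(1))\,q^2\,2^{-q/2},&&q\to\infty.\label{eq:large}
\end{align}
\end{theorem}

The part $p\leq1$ is Tao's theorem \cite[Theorem~1.1]{Tao}, which we use
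as stated above, together with its equality cases. For each $q>4$, the
threshold is produced by a single body, unique up to rotation and
dilation. It is a square with rounded corners for $q<8$, and the disk
for $q=8$. For $q>8$ it has four vertices, and consecutive vertices are
joined by a segment, a curved arc, and another segment.

The planar threshold also controls the problem in higher dimensions.

\begin{theorem}\label{thm:high}
Let $n\geq3$, $q>n+2$, and $Q=q-n+2$. There is $p_n(q)\in(1,q)$ such
that, for $p\geq0$, \eqref{eq:bm} holds throughout $\Ke^n$ if and only if
$p\geq p_n(q)$. For $p>p_n(q)$ and $0<\lambda<1$, only dilates give
equality. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $Q>4$,
\[
 \frac{p_2(Q)-1}{Q-1}\leq\frac{p_n(q)-1}{q-1}\leq1-2^{4-Q}.
\]
\item For $4<Q\leq8$, one has $p_n(q)\leq q\,(Q^2-4Q+16)/(12Q)$.
For $Q\geq8$,
\[
 \frac qQ\leq\frac{q-p_n(q)}{Q-p_2(Q)}\leq\frac{q-1}{Q-1}.
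\]
Hence $q-p_n(q)=(e+o(1))\,qQ\,2^{-Q/2}$ as $Q\to\infty$, uniformly in $n$.
\item For $q=n+6$, one has $(3q+4)/7<p_n(q)\leq q/2$.
\end{enumerate}
\end{theorem}

By (i) and \eqref{eq:near4}, $p_n(q)-1$ has order $n(q-n-2)$ as
$q\downarrow n+2$, with absolute constants. We do not find the exact
value of $p_n(q)$ for $n\geq3$. The natural guess is equality in the
first bound of (i), which comes from thin cones over planar bodies.
Part (iii) disproves this guess in every dimension $n\geq3$.

For $p\geq1$, inequality \eqref{eq:bm} is equivalent to a lower bound
$q-p$ for a weighted spectral gap. In the plane we start from the polar
form of this gap and the periodic primitive used in \cite{Tao}. A change
of unknown then removes the curvature from the eigenvalue equation. The
Pr\"ufer angle of the new system turns at a speed that is a concave
quadratic function of the slope of the boundary, and convexity limits
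how fast that slope can decrease. We solve the resulting minimal-time
problem by comparison; $\Theta$ is the least mean time of a quarter turn.
In higher dimensions we use Klartag's needle decomposition \cite{Klartag}
on real projective space, whose needles have length at most $\pi/2$.
The upper bound in (i) combines Hu's pairing of directions \cite{Hu} with
Hadwiger's device of matching directional moments. The passage to thin
bodies is taken from \cite{LWZ,XY}.

Section~\ref{sec:prelim} contains the spectral reduction, and
Section~\ref{sec:phase} the phase equation. Sections~\ref{sec:below}
and~\ref{sec:above} treat $p<q/2$ and $p\geq q/2$.
Theorem~\ref{thm:plane} is proved in Section~\ref{sec:threshold}, and
Theorem~\ref{thm:high} in Section~\ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

General facts about convex bodies can be found in \cite{Schneider}.
Let $\Kp^n$ be the dense subclass of $\Ke^n$ formed by the bodies of
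class $C^\infty_+$. The functional $\Vq$ is continuous, homogeneous of
degree $q$, and strictly increasing. By homogeneity, it suffices to study
\eqref{eq:bm} and its equality cases when $\Vq(K)=\Vq(L)=1$. Since the
combinations increase with $p$, validity for one exponent implies
validity for all larger ones. For $p\geq1$, the support function of the
combination equals the $p$-mean of $h_K$ and $h_L$, and the combination
of two bodies of $\Kp^n$ lies in $\Kp^n$.

For $K\in\Kp^n$, let $v=1/\rho_K$ be its gauge, and write on $\Sph$
\[
 \dd\mu=v^{-q}\dd u,\qquad
 |\nabla g|_K^2=v\,\bigl\langle(\nabla^2v+vI)^{-1}\nabla g,\nabla g\bigr\rangle .
\]
With $\bar g$ the $\mu$-mean of $g$, define
\[
 \nu_1(K)=\inf_g\frac{\int|\nabla g|_K^2\dd\mu}{\int(g-\bar g)^2\dd\mu},
 \qquad
 \Lambda_n(q)=\inf_{K\in\Kp^n}\nu_1(K),
\]
where $g$ runs over the smooth nonconstant even functions. Call a body
of $\Ke^n$ \emph{extremal} if it is the Hausdorff limit of bodies
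$M_j\in\Kp^n$ with $\nu_1(M_j)\to\Lambda_n(q)$.

The next lemma and part (i) of the following one are standard; compare
\cite{KM} and \cite[Lemma~2.1]{Hu}.

\begin{lemma}\label{lem:variation}
Let $K\in\Kp^n$, $p\geq1$, and let $f$ be smooth and even. For small
$|t|$, let $K_t$ have support function $h_K(1+ptf)^{1/p}$. Let $g(u)$ be
the value of $f$ at the outer normal of $K$ at $\rho_K(u)u$. At $t=0$,
\[
 \frac{\dd}{\dd t}\Vq(K_t)=\int g\dd\mu,\qquad
 \frac{\dd^2}{\dd t^2}\Vq(K_t)=\int\bigl((q-p)g^2-|\nabla g|_K^2\bigr)\dd\mu .
\]
The same holds if $\dd u$ is multiplied by a continuous weight in both
$\Vq$ and $\mu$.
\end{lemma}

\begin{proof}
Extend $v$ homogeneously to $\R^n$. The gauge of $K_t$ is
\[
 v_t(u)=\max_{u'\in\Sph}\langle u,\operatorname{grad}v(u')\rangle\,(1+ptg(u'))^{-1/p}.
\]
The first factor attains its maximum $v(u)$ only at $u'=u$, where its
Hessian is $-(\nabla^2v+vI)$. Hence $v_t$ is smooth in $(t,u)$, and
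\[
 \log v_t=\log v-tg+\tfrac12t^2\bigl(pg^2+|\nabla g|_K^2\bigr)+O(t^3).
\]
Insert this in $\Vq(K_t)=q^{-1}\int v_t^{-q}\dd u$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $p\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Inequality \eqref{eq:bm} holds throughout $\Ke^n$ if and only if
$q-p\leq\Lambda_n(q)$.
\item Suppose that $p>1$ and $q-p\leq\Lambda_n(q)$. Let equality hold for
some $0<\lambda<1$ and $K\ne L$ with $\Vq(K)=\Vq(L)=1$. Then
$q-p=\Lambda_n(q)$, and for $0<t<1$ the body
$K_t=(1-t)\cdot K+_pt\cdot L$ is extremal, with $\Vq(K_t)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of Lemma~\ref{lem:variation}, the second derivative of
$\Vq(K_t)^{p/q}$ at $0$ is a positive multiple of
\[
 (q-p)\int(g-\bar g)^2\dd\mu-\int|\nabla g|_K^2\dd\mu .
\]
Every smooth even $g$ occurs, and $K$ is the $L_p$ midpoint of $K_{\pm t}$.
So \eqref{eq:bm} fails if $\nu_1(K)<q-p$ for some $K$. Conversely, an
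$L_p$ segment in $\Kp^n$ has the form of Lemma~\ref{lem:variation} near
each of its points. Thus $\Vq^{p/q}$ is concave along it if
$\nu_1\geq q-p$ along it. Approximation gives (i).

In (ii), the concave function $\Vq(K_t)^{p/q}$ equals $1$ at $0$,
$\lambda$, and $1$, so it is constant. Suppose that the conclusion fails
for some $t$. Then there is $p'\in(1,p)$ such that $\nu_1\geq q-p'$ for
all bodies of $\Kp^n$ near $K_t$. For small $s>0$, the $L_{p'}$ segment
between close smooth approximations of $K_{t-s}$ and $K_{t+s}$ stays
near $K_t$. Hence the $L_{p'}$ midpoint of $K_{t\pm s}$ has $\Vq\geq1$.
But it is a proper subset of their $L_p$ midpoint $K_t$, a contradiction.
\end{proof}

In the plane, we use the polar angle $\phi$ and the circle
$\T=\R/\pi\mathbb Z$. Then $\nu_1(K)$ is the first nonzero eigenvalue on
$\T$ of
\begin{equation}\label{eq:eigen}
 -\Bigl(\frac{v^{1-q}}{v+v''}\,g'\Bigr)'=\nu'v^{-q}g .
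\end{equation}
The \emph{slope} of a body is $w=v'/v$, with the right derivative at
corners. Note that $(v+v'')/v=1+w^2+w'$, and that $\phi+\arctan w$ is the
angle of the outer normal. Accordingly, we call a bounded function $w$ on
an interval \emph{admissible} if $\phi+\arctan w(\phi)$ is nondecreasing.
A positive $\pi$-periodic Lipschitz function is a gauge exactly when its
slope is admissible. If bodies converge in $\Ke^2$, their slopes are
uniformly bounded and converge almost everywhere.

\section{The phase equation}\label{sec:phase}

In Sections~\ref{sec:phase}--\ref{sec:threshold}, unless stated
otherwise, $n=2$, $q>4$, and $1<p<q$. Put
\[
 a=\nu(p-1)>0,\qquad b=2p-q,\qquad \beta=\frac b{2a}.
\]
Let $v>0$ be smooth with $v+v''>0$, and let $g\not\equiv0$ solve
\eqref{eq:eigen} with $0<\nu'\leq\nu$. Define
\[
 P=-\frac{v^{1-q}g'}{\nu'(v+v'')},\qquad
 z=v^{q/2}P,\qquad \zeta=v^{-q/2}g+\nu wz .
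\]
Then $P'=gv^{-q}$ and $g'=-\nu'v^q(1+w^2+w')P$. With
$\delta=(\nu-\nu')(1+w^2+w')\geq0$, this gives
\begin{equation}\label{eq:system}
 z'=\zeta+\tfrac b2wz,\qquad
 \zeta'=-\tfrac b2w\zeta+(aw^2-\nu+\delta)z .
\end{equation}
For $\nu'=\nu$, the derivative $w'$ has disappeared. Write
$(z,\zeta)=r(\sin\vartheta,\cos\vartheta)$ with $r>0$. Then
\begin{equation}\label{eq:phase}
 \vartheta'=\Phi(\vartheta,w)-\delta\sin^2\vartheta,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\begin{aligned}
 \Phi(\vartheta,w)
 &=\cos^2\vartheta+\nu\sin^2\vartheta+bw\sin\vartheta\cos\vartheta-aw^2\sin^2\vartheta\\
 &=\nu\sin^2\vartheta+\frac{\cos^2\vartheta}{\nu\omega^2}
   -a(w\sin\vartheta-\beta\cos\vartheta)^2 .
\end{aligned}
\end{equation}

A \emph{phase pair} $(\vartheta,w)$ consists of a Lipschitz function
$\vartheta$ and an admissible $w$ that satisfy \eqref{eq:phase} almost
everywhere for some bounded $\delta\geq0$. It is \emph{exact} if
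$\delta=0$ almost everywhere. The angle $\vartheta$ crosses
$\pi\mathbb Z$ only upwards, with speed $1$. Phase pairs are preserved by
translation in $\phi$, by adding $\pi$ to $\vartheta$, and by the
reflection
\begin{equation}\label{eq:reflection}
 (\vartheta(\phi),w(\phi))\longmapsto(-\vartheta(-\phi),-w(-\phi)).
\end{equation}
A \emph{quarter turn} of length $\ell$ is a phase pair on $[0,\ell]$ with
$\vartheta(0)=0$, $\vartheta(\ell)=\pi/2$, and $0<\vartheta<\pi/2$ in
between. By \eqref{eq:Phi}, every quarter turn satisfies
\begin{equation}\label{eq:free-bound}
 \ell\geq\int_0^{\pi/2}
 \frac{\dd\vartheta}{\nu\sin^2\vartheta+(\nu\omega^2)^{-1}\cos^2\vartheta}
 =\frac{\pi\omega}2,
\end{equation}
with strict inequality unless it is exact. To improve this bound we use
the following comparison. We write $\Phi_w=\partial\Phi/\partial w$.

\begin{lemma}\label{lem:comparison}
Let $(\vartheta,w)$ and $(\vartheta_*,w_*)$ be phase pairs on
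$[\phi_0,\phi_1]$. Suppose that the second is exact, that
$0<\vartheta_*<\pi$ in the interior, and that
\[
 (w-w_*)\,\Phi_w(\vartheta_*,w_*)\leq0\quad\text{almost everywhere}.
\]
If $\vartheta\leq\vartheta_*$ at $\phi_0$, then $\vartheta\leq\vartheta_*$
throughout. If $\vartheta\geq\vartheta_*$ at $\phi_1$, then
$\vartheta\geq\vartheta_*$ throughout. If both hold, then $w=w_*$ and
$\delta=0$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\Phi(\vartheta,w)-\Phi(\vartheta_*,w)=c\,(\vartheta-\vartheta_*)$
with $c$ bounded and measurable. Since $\Phi$ is quadratic in $w$,
\[
 (\vartheta-\vartheta_*)'-c\,(\vartheta-\vartheta_*)
 \leq-a(w-w_*)^2\sin^2\vartheta_*-\delta\sin^2\vartheta .
\]
Multiply by $\exp(-\int c)$ and integrate.
\end{proof}

For the rest of this section, let $p\ne q/2$, and put
\[
 A=\frac q2-1>1,\qquad d=\frac{q\sigma}2,\qquad B=A+d .
\]
The definitions give
\begin{equation}\label{eq:constants}
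 \beta=-\frac1{\nu\sigma},\quad
 1+\sigma=\frac1{\nu\kappa},\quad
 \frac1\kappa=A+B+1,\quad
 B=\frac\sigma{\omega^2},\quad
 B+1=\frac q2(1+\sigma).
\end{equation}
Set $H(T)=\nu\kappa^2(1+T^2)^{q/2}(T^{-2}+\sigma B)>0$. Differentiation
and \eqref{eq:constants} yield
\begin{equation}\label{eq:derivatives}
 D'=\kappa(1+T^2)^A(T^{-2}+d),\qquad
 C'=\frac{D'}H,\qquad
 H'=2\nu\kappa\Bigl(BT-\frac1T\Bigr)D'.
\end{equation}
The last identity uses
$q\sigma BT^4+(q-2)T^2-2=2(1+dT^2)(BT^2-1)$.

Our comparison pairs are built from two kinds of exact arcs.

\smallskip\noindent\emph{Free arcs.}
Take $w=\beta\cot\vartheta$ and $\vartheta'=\Phi$. Then $\Phi_w=0$, and
\begin{equation}\label{eq:free}
 w'=\frac1\sigma+Bw^2,\qquad
 1+w^2+w'=\frac{q-2}{2(p-1)}(1+dw^2).
\end{equation}
The arc is admissible where $1+dw^2\geq0$. Starting with
$0<\vartheta<\pi/2$ and $|w|=T$, it reaches $(\vartheta,w)=(\pi/2,0)$
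after time $\omega\arctan(|\sigma|T/\omega)$.

\smallskip\noindent\emph{Straight arcs.}
Take $w(\phi)=\tan(\arctan w_0-\phi)$, the slope of a line. The functions
$v=(1+w^2)^{-1/2}$, $g=1$, and $P=\Psi(w_0)-\Psi(w)$ satisfy
$P'=gv^{-q}$ and $1+w^2+w'=0$. They therefore give a solution of
\eqref{eq:system} with $\delta=0$ and $\vartheta(0)=0$. For $w<w_0$,
\begin{equation}\label{eq:straight}
 \cot\vartheta=\nu w+\frac{(1+w^2)^{q/2}}{\Psi(w_0)-\Psi(w)} .
\end{equation}
Since $\Phi_w=b\sin^2\vartheta\,(\cot\vartheta+\nu\sigma w)$, we obtain
\begin{equation}\label{eq:sign}
 \Phi_w=\nu(q-2)\sin^2\vartheta\;
 \frac{w\bigl(D(w)-\Psi(w_0)\bigr)}{\Psi(w_0)-\Psi(w)} .
\end{equation}
Here $\Psi$ and $D$ are odd, and $wD(w)$ is read as $-\kappa$ at $w=0$.

\section{\texorpdfstring{The case $p<q/2$}{The case p < q/2}}\label{sec:below}

Here $\kappa,\sigma,d>0$ and $\beta<0$. By \eqref{eq:derivatives}, $D$ is
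an increasing bijection from $(0,\infty)$ to $\R$. Put
$\mathcal C=C\circ D^{-1}$, so that $\Theta=\mathcal C(0)$.

Given $w_0\in\R$, let $T=D^{-1}(-\Psi(w_0))$. Since $\Psi(T)>D(T)$, we
have $-T<w_0$. Follow the straight arc from $w_0$ to $-T$. By
\eqref{eq:sign}, $\Phi_w\leq0$ along it and $\Phi_w=0$ at its end. Also
$\cot\vartheta>0$ along it: for $w\geq0$ by \eqref{eq:straight}, and for
$w<0$ because $\Phi_w\leq0$ means $w\geq\beta\cot\vartheta$. We can thus
continue by a free arc, which is admissible since $d>0$. This gives an
exact quarter turn of length
\[
 \ell(w_0)=\arctan w_0+\mathcal C(-\Psi(w_0)).
\]
We call the one with $w_0=0$, of length $\Theta$, the \emph{model}.

\begin{proposition}\label{prop:below}
Every quarter turn $(\vartheta,w)$ has length at least $\ell(w(0))$.
Equality holds only if it is exact and agrees almost everywhere with the
turn just constructed for $w_0=w(0)$.
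\end{proposition}

\begin{proof}
Let $(\vartheta_*,w_*)$ be that turn. On its straight part, admissibility
gives $w\geq w_*$, while $\Phi_w\leq0$. On its free part, $\Phi_w=0$.
Apply Lemma~\ref{lem:comparison}.
\end{proof}

A single quarter turn can be shorter than $\Theta$. The next lemma shows
that the two quarter turns adjacent to a zero of $z$ compensate each
other.

\begin{lemma}\label{lem:symmetric}
For $w_0\ne0$, one has $\ell(w_0)+\ell(-w_0)>2\Theta$.
\end{lemma}

\begin{proof}
We must show that $\mathcal C(x)+\mathcal C(-x)>2\mathcal C(0)$ for $x>0$.
Put $\mathcal H=H\circ D^{-1}$. With $T=D^{-1}(x)$ and $s=T^2$,
\eqref{eq:derivatives} gives
\[
 \mathcal C'=\frac1{\mathcal H},\qquad
 \mathcal H'=2\nu\kappa\Bigl(BT-\frac1T\Bigr),\qquad
 \mathcal H''=2\nu\,\frac{1+Bs}{(1+s)^A(1+ds)} .
\]

\textbf{Step 1.} The function $\mathcal H''$ is strictly decreasing.
Indeed, $B=A+d>\max\{1,d\}$, so
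\[
 \frac B{1+Bs}<\frac A{1+s}+\frac d{1+ds}\qquad(s>0).
\]

\textbf{Step 2.} We show that $\mathcal H'(0)\leq0$, that is,
$D(B^{-1/2})\geq0$. Put $y=1/(B+1)<1/(A+1)$. Since $1/\kappa=A+B+1$, the
claim reads
\[
 (1+Ay)\int_0^1\bigl(1-y(1-u^2)\bigr)^A\dd u\geq1 .
\]
By Jensen's inequality, it suffices to prove
$\log(1+Ay)+A\log(1-\frac23y)\geq0$. The left side is concave in $y$ and
vanishes at $0$. At $y=1/(A+1)$ it equals
\[
 f(A)=\log\frac{2A+1}{A+1}-A\log\frac{3A+3}{3A+1}.
\]
We have $f(1)=0$. The trapezoidal bound
$\log\frac{3A+3}{3A+1}\leq\frac1{3A+1}+\frac1{3A+3}$ gives
\[
 f'(A)\geq\frac{A-1}{3(A+1)(2A+1)(3A+1)}\geq0\qquad(A\geq1),
\]
which proves the claim.

\textbf{Step 3.} The function $\mathcal H(x)-\mathcal H(-x)$ is strictly
concave on $[0,\infty)$, vanishes at $0$, and has nonpositive derivative
there. So it is negative for $x>0$. Hence
$\mathcal C'(x)>\mathcal C'(-x)$ for $x>0$, and we integrate.
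\end{proof}

\section{\texorpdfstring{The case $p\geq q/2$}{The case p >= q/2}}\label{sec:above}

If $p=q/2$, then $\beta=0$ and $\Theta=\pi\omega/2$. The \emph{model} is
then the exact quarter turn with $w\equiv0$.

Let $p>q/2$. Then $\kappa,\sigma,d<0$, $\beta>0$, and $T_c=(-d)^{-1/2}$.
On $(0,\infty)$ we have $D>\Psi$. The function $D$ decreases on $(0,T_c]$,
increases on $[T_c,\infty)$, and tends to $+\infty$ at both ends.

For $0<T\leq T_c$, define $T_1\geq T_c$ and $w_0>T_1$ by
\[
 D(T)=D(T_1)=\Psi(w_0).
\]
Follow the straight arc from $w_0$ to $T$. On it $\cot\vartheta>0$, by
\eqref{eq:straight}. By \eqref{eq:sign},
\begin{equation}\label{eq:two-signs}
 \Phi_w\geq0\ \text{ for }T_1\leq w\leq w_0,\qquad
 \Phi_w\leq0\ \text{ for }T\leq w\leq T_1,
\end{equation}
and $w=\beta\cot\vartheta$ at $w=T_1$ and at $w=T$. Continue by a free
arc, which is admissible since $T\leq T_c$. This gives an exact quarter
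turn $\Gamma_T$ of length
\[
 \mathcal L(T)=\arctan w_0-C(T).
\]
Thus \eqref{eq:Theta} says that $\Theta=\min\mathcal L$.

\begin{lemma}\label{lem:unique}
The function $\mathcal L$ has exactly one minimum point in $(0,T_c]$.
\end{lemma}

\begin{proof}
As $T\to0$, we have $\mathcal L(T)\to\pi/2$ from below, because $w_0$ has
order $T^{-1/(q-1)}$ and $C(T)=O(T)$. So the minimum is attained.

Use $x=D(T)>D(T_c)$ as the variable. By \eqref{eq:derivatives},
$\dd\mathcal L/\dd x$ has the sign of $G=H(T)-(1+w_0^2)^{q/2}$. Put
$\varepsilon=-\nu\kappa(1+T^2)/T$. From \eqref{eq:constants} and
$\Psi(w_0)-\Psi(T)=-\kappa(1+T^2)^{q/2}/T$, we get
\[
 G=\int_T^{w_0}(qT+\varepsilon-qu)(1+u^2)^A\dd u,\qquad
 \frac{\dd G}{\dd x}=qT+2\varepsilon-qw_0 .
\]
The weight $(1+u^2)^A$ is increasing. So $G=0$ forces
$qT+\varepsilon>q(T+w_0)/2$, that is, $\dd G/\dd x>0$. Thus $G$ has at
most one zero, where it passes from negative to positive.
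\end{proof}

For $p>q/2$, the \emph{model} is $\Gamma_T$ for this minimum point.

\begin{proposition}\label{prop:above}
For $p\geq q/2$, every quarter turn has length $\ell\geq\Theta$. Equality
holds only if it is exact and agrees almost everywhere with the model.
\end{proposition}

\begin{proof}
For $p=q/2$, apply Lemma~\ref{lem:comparison} to the model, on which
$\Phi_w=0$. Let $p>q/2$. The function $\beta\cot\vartheta$ tends to
$+\infty$ at $0$ and vanishes at $\ell$. Put
\[
 \phi_1=\inf\bigl\{\phi\in(0,\ell):
 \beta\cot\vartheta(\phi)\leq\max\{w(\phi),T_c\}\bigr\},\qquad
 T_1=\beta\cot\vartheta(\phi_1).
\]
Then $0<\phi_1<\ell$, $T_1\geq T_c$, and $w(\phi_1-)\leq T_1$. Moreover,
either $T_1=T_c$ or $w(\phi_1+)\geq T_1$.

Choose $T\leq T_c$ with $D(T)=D(T_1)$. Translate
$\Gamma_T=(\vartheta_*,w_*)$ so that $w_*(\phi_1)=T_1$. Then
$\vartheta_*(\phi_1)=\vartheta(\phi_1)$. Let
$[\phi_*,\phi_*+\mathcal L(T)]$ be its new domain.

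To the left of $\phi_1$, admissibility gives $w\leq w_*$. By
\eqref{eq:two-signs} and Lemma~\ref{lem:comparison},
$\vartheta\geq\vartheta_*$ on the common domain there. Since
$\vartheta(0)=0$, it follows that $\phi_*\geq0$.

To the right of $\phi_1$, the rest of the straight arc is empty if
$T_1=T_c$. Otherwise $w\geq w_*$ on it. On the free arc, $\Phi_w=0$.
Hence $\vartheta\leq\vartheta_*$ to the right of $\phi_1$, and
$\phi_*+\mathcal L(T)\leq\ell$.

Thus $\ell\geq\mathcal L(T)\geq\Theta$. If $\ell=\Theta$, then $\phi_*=0$
and $T$ is the minimum point. The last assertion of
Lemma~\ref{lem:comparison} then applies on both sides of $\phi_1$.
\end{proof}

\section{The planar threshold}\label{sec:threshold}

In all three cases, the model $(\vartheta_*,w_*)$ has length $\Theta$,
and $w_*(0)\geq0=w_*(\Theta)$. Suppose that $\Theta\leq\pi/4$. Extend
$w_*$ by $0$ to $[0,\pi/4]$, and then to an odd $\frac\pi2$-periodic
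function. Its only possible jumps are upward, so it is admissible. Hence
$\exp\int_0^\phi w_*$ is the gauge of a body $M_{p,q}\in\Ke^2$ with the
symmetries of a square.

\begin{lemma}\label{lem:periodic}
Let $(\vartheta,w)$ be a phase pair on $\R$. Suppose that $w$ is
$\pi$-periodic and that $\vartheta(\phi+\pi)=\vartheta(\phi)+2k\pi$ for
an integer $k\geq1$. Then $\Theta\leq\pi/4$. If $\Theta=\pi/4$, the pair
is exact, and $w$ is almost everywhere a translate of the slope of
$M_{p,q}$.
\end{lemma}

\begin{proof}
One period contains $2k$ points at which $\vartheta\in\pi\mathbb Z$.
Each starts a quarter turn forwards and, by \eqref{eq:reflection}, one
backwards. These $4k$ intervals have disjoint interiors. The two at a
given point have total length at least $2\Theta$. This follows from
Proposition~\ref{prop:below} and Lemma~\ref{lem:symmetric} if $p<q/2$,
and from Proposition~\ref{prop:above} otherwise. So $4k\Theta\leq\pi$.
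If $\Theta=\pi/4$, then $k=1$, the four intervals fill the period, and
each carries the model.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\Theta(p,q)\geq\pi/4$, then $\Lambda_2(q)\geq q-p$. If
$\Theta(p,q)\leq\pi/4$, then $\Lambda_2(q)\leq q-p$, with strict
inequality when $\Theta(p,q)<\pi/4$. If $\Theta(p,q)=\pi/4$, every
extremal body is a rotated dilate of $M_{p,q}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose that $\nu'=\nu_1(K)<\nu$ for some $K\in\Kp^2$.
An eigenfunction $g$ gives a phase pair with $\delta>0$. The vector
$(z,\zeta)$ is $\pi$-periodic, and $z$ vanishes at the extrema of $g$.
Since $\vartheta$ crosses $\pi\mathbb Z$ only upwards, it increases by a
positive multiple of $2\pi$ over a period. Lemma~\ref{lem:periodic} gives
$\Theta<\pi/4$. This proves the first assertion.

\textbf{Step 2.} Let $v$ be a $\frac\pi2$-periodic gauge, and let
$z\not\equiv0$ be Lipschitz with $z(\phi+\pi/2)=-z(\phi)$. We claim that
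\begin{equation}\label{eq:test}
 \Lambda_2(q)\,I\leq E,\qquad
 I=\int_{\T}\bigl((1+w^2)z^2-2wzz'\bigr),\qquad
 E=\int_{\T}\bigl(z'-\tfrac q2wz\bigr)^2 .
\end{equation}
By mollifying $v$ and adding a small constant, we may assume that $v$ is
smooth with $v+v''>0$. For $P=v^{-q/2}z$ we then have
\[
 I=\int_{\T}P^2v^{q-1}(v+v'')>0,\qquad E=\int_{\T}P'^2v^q .
\]
The function $-Pv^{q-1}(v+v'')$ has integral zero by symmetry. Let $g$ be
its primitive with $\int gv^{-q}=0$. The energy
$\int g'^2v^{1-q}/(v+v'')$ equals $I$, so
$\Lambda_2(q)\int g^2v^{-q}\leq I$. Also $I=\int gP'$, whence
$I^2\leq E\int g^2v^{-q}$. This proves \eqref{eq:test}.

Now let $\Theta\leq\pi/4$, and take the gauge of $M_{p,q}$. On
$[0,\Theta]$, solve \eqref{eq:system} with $\delta=0$, $z(0)=0$, and
$\zeta(0)=1$. Then $\zeta(\Theta)=0$ and $z(\Theta)>0$. Extend $z$ by a
constant to $[0,\pi/4]$, and then make it even about $\pi/4$ and odd
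about $0$. The integrand of $E-\nu I$ is
\[
 \bigl(z'-\tfrac b2wz\bigr)^2+(aw^2-\nu)z^2,
\]
which equals $(z\zeta)'$ on $[0,\Theta]$. Therefore
\[
 E-\nu I=-4\nu z(\Theta)^2\Bigl(\frac\pi4-\Theta\Bigr).
\]
Since $E>0$, \eqref{eq:test} gives the second assertion.

\textbf{Step 3.} Let $\Theta=\pi/4$, so that $\Lambda_2(q)=\nu$. Suppose
that $M_j\to M$ with $\nu_1(M_j)\to\nu$. Form the phase $\vartheta_j$ of
a first eigenfunction of $M_j$, using the exponent $p_j=q-\nu_1(M_j)$ in
place of $p$, so that $\delta=0$. Normalize $\vartheta_j(0)\in[0,2\pi]$.
The slopes are uniformly bounded and converge almost everywhere to the
slope $w$ of $M$. Thus the $\vartheta_j$ are uniformly Lipschitz, and a
subsequence converges to a solution of $\vartheta'=\Phi(\vartheta,w)$.
The limit increases by a positive multiple of $2\pi$ over each period,
and Lemma~\ref{lem:periodic} identifies $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
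For $p\leq1$, all assertions about validity and equality are
\cite[Theorem~1.1]{Tao}. For $q\leq4$, that theorem and
Lemma~\ref{lem:reduction}(i) give $\Lambda_2(q)\geq q-1$. So for $p>1$
the inequality holds, and Lemma~\ref{lem:reduction}(ii) shows that only
dilates give equality. From now on, let $q>4$ and put
$p_*=q-\Lambda_2(q)$. Failure at $p=1$ shows that $p_*>1$. By
Lemma~\ref{lem:reduction}, \eqref{eq:bm} holds exactly for $p\geq p_*$.

\textbf{Step 1.} We identify $p_*$. By Proposition~\ref{prop:criterion},
for $p\in(1,q)$ we have $\Theta<\pi/4$ if $p<p_*$, and $\Theta>\pi/4$ if
$p>p_*$. As $p\uparrow q$, we have $\kappa\to-\infty$, while
$T_c<1/\sqrt3$. Hence $w_0\to\infty$ uniformly in $T$, and
$\mathcal L\geq\arctan w_0-\pi/6$ eventually exceeds $\pi/4$. So $p_*<q$.

Since $\Theta(q/2,q)=\pi/\sqrt{2q}$, we get $p_*=4$ for $q=8$, and
$p_*>q/2$ for $q>8$. For $4<q<8$, the exponent $p=(q^2-4q+16)/12$ lies in
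$(1,q/2)$ and gives $\omega=1/2$. Applying \eqref{eq:free-bound} to the
model, we get $\Theta\geq\pi/4$ for this exponent. Thus $p_*<q/2$.

The function $\Theta(\cdot,q)$ is continuous on $(1,q/2)$. It is also
continuous on $(q/2,q)$, because $\mathcal L$ extends jointly
continuously to $T=0$ with value $\pi/2$. Hence $\Theta(p_*,q)=\pi/4$ in
every case, and $p_*=p_2(q)$.

\textbf{Step 2.} Let $p\geq p_2(q)$, and suppose that equality holds for
$K\ne L$ with $\Vq(K)=\Vq(L)=1$. By Lemma~\ref{lem:reduction}(ii) and
Proposition~\ref{prop:criterion}, $p=p_2(q)$ and the bodies $K_t$,
$0<t<1$, are rotations of one another. Then
\[
 \int_{\mathbb S^1}h_{K_t}^{2p}
 =\int_{\mathbb S^1}\bigl((1-t)h_K^p+th_L^p\bigr)^2
\]
is independent of $t$. This forces $h_K=h_L$, a contradiction. Dilates
give equality by homogeneity.

\textbf{Step 3.} We prove \eqref{eq:near4}. Since
\[
 C(T)=\arctan T+\int_0^T\frac{\sigma\dd s}{1+\sigma Bs^2},
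\]
both $C$ and $D$ are smooth in $(p,q,T)$ near $(1,4,1)$. At that point
$C=\pi/4$, $D=0$, and
\[
 (C_p,C_q,C_T)=\Bigl(1,0,\frac12\Bigr),\qquad
 (D_p,D_q,D_T)=\Bigl(\frac89,\frac{\pi-2}6,\frac23\Bigr).
\]
The implicit function theorem solves $C=\pi/4$, $D=0$ for $(p,T)$ as
smooth functions of $q$, with $\dd p/\dd q=3(\pi-2)/8$ at $q=4$. For $q$
slightly larger than $4$, this solution is $p_2(q)$, by uniqueness.

\textbf{Step 4.} We prove \eqref{eq:large}. Fix $m>0$, take
$\nu=mq^22^{-q/2}$, and let $q\to\infty$. Then
\[
 -\kappa\nu\to1,\qquad\sigma\to-2,\qquad qT_c^2\to1,\qquad
 |\sigma|T_c/\omega\to1 .
\]
Put $\tau=-C(T)$. By concavity of $\arctan$, we have
$T/2\leq\tau\leq3T$ for $0<T\leq T_c$ and large $q$. Also
$\tau=(1+o(1))T$ uniformly for $T\leq10/q$. The condition
$\mathcal L(T)\geq\pi/4$ says that
$D(T)\geq\Psi(\tan(\pi/4-\tau))$. Uniformly in $T$,
\begin{gather*}
 D(T)=(1+o(1))\frac{(1+T^2)^{q/2}}{\nu T},\\
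 \Psi(\tan(\pi/4-\tau))=\int_0^{\pi/4-\tau}\frac{\dd t}{\cos^qt}
 =(1+o(1))\frac{2^{q/2}}{q\,(1+\sin2\tau)^{q/2}} .
\end{gather*}
With $x=qT$, the ratio of these quantities is $(1+o(1))e^x/(mx)$ for
$x\leq10$. For $x\geq10$ it is at least $(1+o(1))e^{2x/5}/(mx)$, and
$e^{2x/5}/x>e$ there. So the infimum of the ratio tends to $e/m$. For
large $q$, we conclude that $\Theta\geq\pi/4$ if $m<e$, and that
$\Theta<\pi/4$ if $m>e$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

Let $n\geq3$ and $q>n+2$, and put $N=n-2$ and $Q=q-N>4$. We prove two
lower bounds for $\Lambda_n(q)$, and then an upper bound. Set
\[
 \Lambda^*(Q)=
 \begin{cases}
  Q-(Q^2-4Q+16)/12,&4<Q\leq8,\\
  \Lambda_2(Q),&Q\geq8.
 \end{cases}
\]
Both expressions equal $4$ at $Q=8$.

\begin{lemma}\label{lem:interval}
Let $V>0$ be smooth with $V+V''>0$ on an open interval of length at most
$\pi/2$, and let $V^{-Q}$ be integrable. Every bounded smooth $g$ with
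$\int gV^{-Q}=0$ satisfies
\[
 \int\frac{V^{1-Q}g'^2}{V+V''}\geq\Lambda^*(Q)\int g^2V^{-Q}.
\]
\end{lemma}

\begin{proof}
By exhaustion, it suffices to bound the first nonzero Neumann eigenvalue
$\nu'$ on a compact subinterval. Suppose that $\nu'<\Lambda^*(Q)$, and
apply Section~\ref{sec:phase} with the exponents $Q$ and
$p=Q-\Lambda^*(Q)$. Then $\delta>0$, and $z$ vanishes at both endpoints.
So the interval contains two non-overlapping quarter turns, one of them
reflected. Each is longer than $\pi/4$. For $Q\leq8$, this follows from
\eqref{eq:free-bound}, since $\omega=1/2$. For $Q\geq8$, it follows from
Proposition~\ref{prop:above}, since $p\geq Q/2$ and $\Theta=\pi/4$. This
is a contradiction.
\end{proof}

We use the following case of Klartag's theorem
\cite[Theorem~1.2]{Klartag}, for the round space $\mathbb{RP}^{n-1}$,
which satisfies the condition $CD(n-2,n-1)$. Let $F$ be continuous with
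integral zero. Then the Riemannian measure is a mixture of measures,
called needles, for almost all of which $F$ has integral zero. Almost
every needle is either a point mass or a measure $\chi^{N}\dd\phi$ on an
open minimizing geodesic, where $\phi$ is arclength, $\chi>0$ is smooth,
and $\chi''+\chi\leq0$.

\begin{proposition}\label{prop:needles}
One has $\Lambda_n(q)\geq\frac qQ\Lambda^*(Q)$.
\end{proposition}

\begin{proof}
Let $K\in\Kp^n$, and let $g$ be smooth and even with $\int g\dd\mu=0$.
Apply the decomposition to $F=gv^{-q}$. On point masses, $g=0$. Any other
needle is an arc of a great circle of length at most $\pi/2$. With primes
denoting derivatives along it, the Cauchy--Schwarz inequality gives
\[
 |\nabla g|_K^2\geq\frac{v\,g'^2}{v+v''}.
\]
Define $V$ by $V^{-Q}=\chi^Nv^{-q}$. Since $Q=q-N$,
\[
 Q\,\frac{V+V''}V
 =q\,\frac{v+v''}v-N\,\frac{\chi+\chi''}\chi
  +\frac{qN}Q\Bigl(\frac{v'}v-\frac{\chi'}\chi\Bigr)^2
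 \geq q\,\frac{v+v''}v>0 .
\]
Lemma~\ref{lem:interval} now gives
\[
 \int|\nabla g|_K^2\,v^{-q}\chi^N
 \geq\frac qQ\int\frac{V^{1-Q}g'^2}{V+V''}
 \geq\frac qQ\Lambda^*(Q)\int g^2v^{-q}\chi^N .
\]
Integrate over the needles.
\end{proof}

The next bound is better near $q=n+2$.

\begin{proposition}\label{prop:pairing}
One has $\Lambda_n(q)\geq2^{4-Q}(q-1)$.
\end{proposition}

\begin{proof}
Put $\alpha=q-n>2$ and $c=2^{1-\alpha/2}$, so that $c^2=2^{4-Q}$. Fix $K$
and $g$ as in the preceding proof. For $\xi\in\R^n\setminus\{0\}$, let
$\dd\mu_\xi=|\langle\xi,u\rangle|^\alpha\dd\mu$, and let $m(\xi)$ be the
$\mu_\xi$-mean of $g$. The Borell--Brascamp--Lieb inequality on a
half-space shows that $(\int_K|\langle\xi,x\rangle|^\alpha\dd x)^{1/q}$
is concave under Minkowski addition in $\Ke^n$; see
\cite[Lemma~4.1(1)]{Hu}. By the weighted form of
Lemma~\ref{lem:variation}, we obtain the inequality of Hu and Ivaki
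\cite{HI},
\begin{equation}\label{eq:cap}
 \int|\nabla g|_K^2\dd\mu_\xi\geq(q-1)\int(g-m(\xi))^2\dd\mu_\xi .
\end{equation}
Define the $\alpha$-homogeneous even functions
\[
 X(\xi)=\int g\dd\mu_\xi,\qquad
 Y(\xi)=\int\bigl(|\nabla g|_K^2-c^2(q-1)g^2\bigr)\dd\mu_\xi .
\]
We know that $\int_{\Sph}X=0$, and we must prove that $\int_{\Sph}Y\geq0$.
By \eqref{eq:cap}, $Y\geq0$ wherever $X=0$.

Suppose that $X(\xi_1)=1$ and $X(\xi_2)=-1$. Then $\xi_1,\xi_2$ are
linearly independent. Put
\[
 \eta_1=\xi_1\cos t+\xi_2\sin t,\qquad
 \eta_2=-\xi_1\sin t+\xi_2\cos t .
\]
The difference $m(\eta_1)-m(\eta_2)$ changes sign on $[0,\pi/2]$, so we
can choose $t$ with $m(\eta_1)=m(\eta_2)=m$. The measures
$\mu'=\mu_{\xi_1}+\mu_{\xi_2}$ and $\mu''=\mu_{\eta_1}+\mu_{\eta_2}$
satisfy $\mu'\geq c\mu''$ and $\mu''\geq c\mu'$. Indeed, both densities
with respect to $\mu$ lie between $cR^\alpha$ and $R^\alpha$, where
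$R^2=\langle\xi_1,u\rangle^2+\langle\xi_2,u\rangle^2$. By \eqref{eq:cap}
and $\int g\dd\mu'=0$,
\[
 \int|\nabla g|_K^2\dd\mu'
 \geq c(q-1)\int(g-m)^2\dd\mu''
 \geq c^2(q-1)\int g^2\dd\mu' .
\]
Thus $Y(\xi_1)+Y(\xi_2)\geq0$. By homogeneity, every value of $Y/X$ on
$\{X>0\}$ is at least every value on $\{X<0\}$. These two sets are both
empty or both nonempty. So $Y\geq sX$ on $\Sph$ for some $s\in\R$, and
integration finishes the proof.
\end{proof}

\begin{proposition}\label{prop:cones}
One has $\Lambda_n(q)\leq\frac{q-1}{Q-1}\Lambda_2(Q)$. The inequality is
strict for $Q=8$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose that \eqref{eq:bm} holds in $\R^n$ for some
$p\geq1$. Write points as $(x,y)\in\R^2\times\R^N$. Since $L_p$ addition
commutes with the maps $(x,y)\mapsto(x,\varepsilon y)$, letting
$\varepsilon\to0$ shows that \eqref{eq:bm} also holds with $\Vq$ replaced
by $J(K)=\int_K|x|^{Q-2}\dd x\dd y$.

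Let $0<\eta<1$, and let $h,k,f$ be smooth even functions on
$\mathbb S^1$, with $k>0$. Assume that $h-rk$ is the support function of
a body in $\Kp^2$ for each $r\in[0,1-\eta]$. For small $|t|$, define
$K_t\in\Ke^n$ by
\[
 |y|\leq1-\eta,\qquad
 \langle x,u\rangle+|y|\,k(u)\leq h(u)(1+ptf(u))^{1/p}
 \quad(u\in\mathbb S^1).
\]
These conditions describe half-spaces whose normals do not depend on
$t$, and the $p$-th powers of their levels are affine in $t$. So the
$L_p$ midpoint of $K_t$ and $K_{-t}$ is contained in $K_0$. With
$j(t)=J(K_t)$, it follows that
\begin{equation}\label{eq:cone-test}
 j'(0)=0\quad\Longrightarrow\quad j''(0)\leq0 .
\end{equation}
The section of $K_t$ at $y$ has support function
\[
 h-|y|k+thf+\tfrac12(1-p)t^2hf^2+O(t^3),
\]
and $j(t)$ is the integral over $y$ of the planar functional
$\widetilde V_Q$ of these sections. Below we write $s=1-|y|$ and
$I_i=\int_{|y|\leq1}s^i\dd y$, so that $I_{i-1}/I_i=(i+N)/i$.

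\textbf{Step 2.} Take $h=k=h_M$ with $M\in\Kp^2$. Let $f$ correspond, as
in Lemma~\ref{lem:variation}, to a first eigenfunction $g$ of $M$ for the
index $Q$, normalized by $\int g^2\dd\mu=1$. Then $j'(0)=0$, and
\[
 j''(0)=\int_{|y|\leq1-\eta}
 \bigl((Q-1-\nu_1(M))s^{Q-2}-(p-1)s^{Q-1}\bigr)\dd y .
\]
Let $\eta\to0$ in \eqref{eq:cone-test} and take the infimum over $M$.
This gives
\[
 p\geq q-\frac{q-1}{Q-1}\Lambda_2(Q)>1,
\]
where we used $\Lambda_2(Q)<Q-1$. By Lemma~\ref{lem:reduction}, we may
take $p=\max\{1,q-\Lambda_n(q)\}$. The first assertion follows.

\textbf{Step 3.} Let $Q=8$, so that $\Lambda_2(Q)=4$. We show that
\eqref{eq:bm} fails for $p=1+\frac37(q-1)=1+3I_6/I_7$. In the normal
angle $\theta$, take
\[
 k=1,\qquad h=1+\varepsilon\cos4\theta,\qquad
 hf=\psi=\cos2\theta,\qquad \varepsilon=-\eta/20 .
\]
The sections of $K_0$ have support functions
$h_s=s+\varepsilon\cos4\theta$ with $\eta\leq s\leq1$. They satisfy
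$R=h_s+h_s''=s-15\varepsilon\cos4\theta>0$. Put $r^2=h_s^2+h_s'^2$. In
the normal angle, the first and second variations of $\widetilde V_8$ in
the direction $\psi$ are
\[
 \int\psi Rr^6\dd\theta,\qquad
 \int\bigl((r^6+6h_sRr^4)\psi^2-r^6\psi'^2\bigr)\dd\theta .
\]
This is Lemma~\ref{lem:variation} after a change of variables; see also
the proof of \cite[Lemma~5.1]{Tao}. Rotation by $\pi/2$ shows that
$j'(0)=0$. Uniformly in $s$, we have
\begin{align*}
 \frac1\pi\int\bigl((r^6+6h_sRr^4)\psi^2-r^6\psi'^2\bigr)\dd\theta
 &=3s^6-15\varepsilon s^5+O(\varepsilon^2),\\
 \frac1\pi\int\frac{\psi^2}hRr^6\dd\theta
 &=s^7-\frac\varepsilon2(9s^6+s^7)+O(\varepsilon^2).
\end{align*}
Subtract $p-1$ times the second line from the first, and integrate over
$y$. The omitted region $s<\eta$ contributes $O(\eta^7)$. Hence
\[
 \frac{j''(0)}\pi
 =3\varepsilon I_6\Bigl(-5\frac{I_5}{I_6}+\frac92\frac{I_6}{I_7}+\frac12\Bigr)
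  +O(\eta^2)
 =-\frac47N\varepsilon I_6+O(\eta^2).
\]
This is positive for small $\eta$, contrary to \eqref{eq:cone-test}. By
Lemma~\ref{lem:reduction}, $\Lambda_n(q)<q-p=\frac47(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Put $p_n(q)=q-\Lambda_n(q)$. Propositions~\ref{prop:pairing}
and~\ref{prop:cones} give (i), and hence $1<p_n(q)<q$. The range of
validity and the equality statement follow from
Lemma~\ref{lem:reduction} and monotonicity in $p$.
Propositions~\ref{prop:needles} and~\ref{prop:cones} give the
inequalities in (ii). Their ratio for $Q\geq8$ is less than $Q/(Q-1)$, so
\eqref{eq:large} gives the uniform asymptotic formula. Finally, (iii) is
the case $Q=8$ of the same two propositions.
\end{proof}

\begin{remark}
For $n=3$ and $q=9$, Theorem~\ref{thm:high} gives
$31/7<p_3(9)\leq9/2$. The exact value of $p_n(q)$ for $n\geq3$ and
$q>n+2$ remains open, as do the equality cases at $p=p_n(q)$.
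\end{remark}

\end{document}
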